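\documentclass[journal,onecolumn,10pt,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\Hd}{\mathsf{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Degree-of-Freedom and Capacity of Phase Modulation at a Reconfigurable Intelligent Surface for Arbitrary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a link in which both a multi-antenna transmitter and the phases of a reconfigurable intelligent surface (RIS) carry information. Cheng and Yu found the degree-of-freedom (DoF) of this link for almost all channel matrices. This paper determines the DoF for every channel, with or without a direct path, as a minimum of sums of ranks over partitions of the RIS elements. It then passes from DoF to capacity. For every channel and every signal-to-noise ratio (SNR), the capacity is within $cd$ nats of the capacity of the best linearization of the channel, where $d$ is the DoF and $c$ is an absolute constant. The gap per data stream therefore does not grow with the numbers of antennas and reflective elements. At high SNR, the capacity is determined up to a vanishing term. The DoF region of the multiple access setting is also found for every channel. Finally, for an RIS that switches more slowly than the transmitter, this paper gives the DoF for almost all channels and corrects an earlier formula.
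\end{abstract}

\section{Introduction}

A reconfigurable intelligent surface (RIS) is an array of passive reflectors with adjustable phases. If the RIS has access to data, its phases can serve as additional channel inputs. For $M$ transmit antennas, $N$ reflective elements and $K$ receive antennas, Cheng and Yu \cite[Theorems 1 and 4]{CY} showed that the degree-of-freedom (DoF) of joint transmission is
\begin{equation}\label{eq:CY}
\min\Big(M+\frac{N-1}{2},\,N,\,K\Big)\qquad\text{or}\qquad \min\Big(M+\frac N2,\,N+r,\,K\Big),
\end{equation}
without a direct path or with a direct path of rank $r>0$, respectively.

This result leaves two questions. First, it holds for almost all channel matrices. The excluded matrices model line-of-sight links, sparse scattering, partial blockage and surfaces made of separate panels. Second, the DoF does not determine the rate at any finite signal-to-noise ratio (SNR), and a nearly degenerate channel may reach its DoF only at a very high SNR. This paper answers both questions. It finds the DoF of every channel, and it finds the capacity of every channel to within a constant per DoF.

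\subsection{Prior Works}

The closest work is \cite{CY}, whose model is used here. Joint encoding with finite constellations is analyzed in \cite{Karasik}, and the non-coherent DoF in \cite{Seddik}. For one transmit antenna, \cite{Chen} finds the low-SNR behavior of the capacity and the capacity of rank-one channels. Transceivers for spatially correlated channels are designed and evaluated in \cite{Sun,Cui}.

The DoF formula below rests on theorems of Rado \cite{Rado} and Lov\'asz \cite{Lovasz}. Lov\'asz's theorem has been applied in a similar way to planar rigidity \cite{LY} and to Hadamard products of linear spaces \cite{ADT}. When there is no direct path and the receiver observes each element separately, the formula is equivalent to the formula of Draisma \emph{et al.} \cite{Draisma} for the amoeba dimension of a linear space. The new points are an arbitrary receive matrix and an arbitrary direct path.

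The capacity bounds also draw on known ideas. Entropy bounds based on Jacobians and B\'ezout's theorem are used for non-coherent fading in \cite{Koliander}. Bounding the image of a polynomial map through critical points on its fibers is a method of Yomdin \cite{YC}. The weights given to the RIS elements are a truncated form of Lewis weights \cite{Lewis}. The use of gradient maps with the Cauchy--Binet formula is in the spirit of \cite{Barthe}, and one step uses the partition theorem of Marcus, Spielman and Srivastava \cite{MSS}.

\subsection{Main Contributions}

The first four results hold for all channel matrices.
\begin{itemize}
\item The DoF $d$ of joint transmission is given by an explicit rank formula (Theorem \ref{th:dof}).
\item The DoF region for independent messages at the transmitter and the RIS is determined (Theorem \ref{th:mac}).
\item At every SNR, the capacity is within $cd$ nats of a log-determinant expression, with $c$ an absolute constant (Theorem \ref{th:gap}).
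\item The capacity equals $d\log P+\mathrm{const}+o(1)$ as the power $P$ grows, and the constant is identified (Theorem \ref{th:asym}).
\item When the phases are held for $T$ symbols, the DoF is found for almost all channels and all $T$ (Theorem \ref{th:block}). It can be smaller than the value stated in \cite[Theorem 6]{CY}.
\end{itemize}

\subsection{Paper Organization and Notation}

Section \ref{sec:model} gives the model. Section \ref{sec:dof} treats the DoF, Section \ref{sec:cap} the capacity, and Section \ref{sec:block} the slower RIS. Section \ref{sec:con} concludes. The longer proofs are in the appendices.

Logarithms are natural, $\log^+=\max(\log,0)$, $j=\sqrt{-1}$ and $[N]=\{1,\dots,N\}$. Discrete and differential entropy are $\Hd$ and $\hd$. We identify $\C^k$ with $\R^{2k}$, with inner product $\langle a,b\rangle=\Re(a^*b)$, and write $bb^{\mathsf T}$ for the real-linear map $y\mapsto\langle b,y\rangle b$. The $m$-dimensional Hausdorff measure is $\mathcal H^m$.

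\section{System Model and Problem Formulation}\label{sec:model}

\subsection{Channel Model}

Let $G\in\C^{N\times M}$, $H\in\C^{K\times N}$ and $F\in\C^{K\times M}$ be the channels to the RIS, from the RIS, and along the direct path. They are fixed and known to all terminals. Write $g_n$ for the rows of $G$ and $h_n$ for the columns of $H$. The received signal is
\begin{equation}\label{eq:model}
Y=\sqrt P\,A(\theta)X+Z,\qquad A(\theta)=F+\sum_{n=1}^N e^{j\theta_n}h_ng_n,
\end{equation}
where $Z\sim\mathcal{CN}(0,I_K)$ and $\E\|X\|^2\le1$. An element with $g_n=0$ or $h_n=0$ has no effect, so such elements are deleted. We exclude the trivial case $A\equiv0$.

\subsection{Joint Transmission and Multiple Access Models}

For joint transmission, the capacity and the DoF are
\[
C(P)=\sup I(X,\theta;Y),\qquad d=\lim_{P\to\infty}\frac{C(P)}{\log P},
\]
where the supremum is over joint distributions of $(X,\theta)$. In the multiple access model, $X$ and $\theta$ are independent. The capacity region is the closed convex hull of the rate pairs with $R_X\le I(X;Y|\theta)$, $R_\theta\le I(\theta;Y|X)$ and $R_X+R_\theta\le I(X,\theta;Y)$. The DoF region is the closure of the set of achievable pre-log pairs $(d_X,d_\theta)$.

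\subsection{Linearized Model}

The differential of $(x,\theta)\mapsto A(\theta)x$ is the real-linear map
\begin{equation}\label{eq:J}
J_{x,\theta}(\xi,\vartheta)=A(\theta)\xi+j\sum_n\vartheta_ne^{j\theta_n}(g_nx)h_n,\qquad \xi\in\C^M,\ \vartheta\in\R^N.
\end{equation}
Let $D$ be its maximal real rank. The linearization of \eqref{eq:model} at $(x,\theta)$ is the Gaussian channel $Y=\sqrt PJ_{x,\theta}(\xi,\vartheta)+Z$, with $\E\|\xi\|^2\le1$ and $\E\vartheta_n^2\le1$ for each $n$. The capacity of the best linearization is
\begin{equation}\label{eq:L}
\mathcal L(P)=\max_{\|x\|\le1,\ \theta}\ \max_{\Omega}\ \frac12\log\det\big(I_{2K}+2PJ_{x,\theta}\,\Omega\,J_{x,\theta}^{\mathsf T}\big),
\end{equation}
where $\Omega$ ranges over the real covariance matrices of $(\xi,\vartheta)$ that meet these constraints.

\section{DoF of RIS System for Arbitrary Channels}\label{sec:dof}

\subsection{Joint Transmission with $(X,\theta)$ as Input}

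For $S,B\subseteq[N]$, let $H_S$ consist of the columns of $H$ in $S$, let $G_B$ consist of the rows of $G$ in $B$, and put
\[
r(S,B)=\rank\begin{bmatrix}H_S&F\\0&G_B\end{bmatrix}.
\]

\begin{theorem}\label{th:dof}
For all $H$, $G$ and $F$, the DoF of joint transmission exists and equals
\begin{equation}\label{eq:dof}
d=\min\left\{r(S,B_0)+\frac{|B_0|}2+\sum_{i=1}^{L}\Big(\rank G_{B_i}+\frac{|B_i|-1}{2}\Big)\right\}.
\end{equation}
The minimum is over $L\ge0$ and all partitions of $[N]$ into $S,B_0,B_1,\dots,B_L$, in which only $S$ and $B_0$ may be empty.
\end{theorem}

\begin{IEEEproof}
Appendix \ref{app:gap} shows that $C(P)-\mathcal L(P)$ is bounded. By \eqref{eq:L}, $\mathcal L(P)=\frac D2\log P+O(1)$ as $P\to\infty$. Hence $d=D/2$. Appendix \ref{app:rank} shows that $D/2$ equals the right side of \eqref{eq:dof}.
\end{IEEEproof}

Each partition can be read as a cut. The elements in $S$ are limited by the subspace that they reach at the receiver. Each other element contributes half a DoF through its phase. A group $B_i$ with $i\ge1$ also contributes the dimension of the signal that illuminates it. It loses half a DoF, because a common rotation of that signal can be undone by the phases of the group.

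The term $-\frac12$ in \eqref{eq:CY} is this loss for a single group. A structured channel can incur it many times. For example, let $F=0$ and $H=I_N$, and let the RIS consist of $M$ panels of at least two elements, each illuminated by its own antenna. Then $d=M+(N-M)/2$, whereas \eqref{eq:CY} gives $M+(N-1)/2$. Both $H$ and $G$ have full rank here, so their ranks alone do not determine the DoF.

\subsection{Multiple Access Channel with $X$ and $\theta$ as Inputs}

\begin{theorem}\label{th:mac}
For all $H$, $G$ and $F$, the DoF region consists of the nonnegative pairs with
\begin{equation}\label{eq:mac}
d_X\le\min_S r(S,[N]\setminus S),\qquad d_\theta\le\min_S\Big(\rank H_S+\frac{N-|S|}2\Big),\qquad d_X+d_\theta\le d.
\end{equation}
It is achieved by $X\sim\mathcal{CN}(0,I_M/M)$ and independent uniform phases.
\end{theorem}

\begin{IEEEproof}
By Lemma \ref{lem:partial} and Theorem \ref{th:dof}, the three bounds are half the maximal ranks of the $\xi$-columns, the $\vartheta$-columns and all columns of $J_{x,\theta}$, respectively.

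We begin with the converse. Given $\theta$, the channel is linear with matrix $A(\theta)$, which gives the first bound. The third follows from Theorem \ref{th:dof}. For the second, round each $\theta_n$ with $n\notin S$ to the nearest of $\lceil\sqrt P\rceil$ equally spaced values $\hat\theta_n$. Then
\[
I(\theta;Y|X)\le(N-|S|)\log\lceil\sqrt P\rceil+\hd(Y|X,\hat\theta)-\hd(Z).
\]
Subtract $\sqrt P(F+\sum_{n\notin S}e^{j\hat\theta_n}h_ng_n)X$ from $Y$. The remainder has second moment $O(P)$ in the column space of $H_S$ and $O(1)$ in its orthogonal complement. Thus $\hd(Y|X,\hat\theta)\le(\rank H_S)\log P+O(1)$.

For achievability, take any of the three sets of columns. Choose in it a minor that is not identically zero and has the largest possible order $m$. Keep only the outputs in the rows of this minor, and condition on the inputs outside its columns. Lemma \ref{lem:ent} and \eqref{eq:basic} show that the corresponding mutual information is at least $\frac m2\log P-O(1)$. The same input distribution serves for all three sets.
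\end{IEEEproof}

\section{Capacity of RIS System for Arbitrary Channels}\label{sec:cap}

\subsection{Capacity to Within a Constant per DoF}

\begin{theorem}\label{th:gap}
There is an absolute constant $c$ such that, for all $M,N,K$, all $H,G,F$ and all $P>0$,
\begin{equation}\label{eq:gap}
|C(P)-\mathcal L(P)|\le c\,d .
\end{equation}
\end{theorem}

\begin{IEEEproof}
A saddle-point problem separates $O(d)$ strong elements from the rest. The converse counts the distinguishable outputs of the strong elements and treats the rest as noise. The achievability scheme sends one layer of data through $X$ and the strong phases. It sends a second layer by steering all phases along the gradient of a convex function. The details are in Appendix \ref{app:gap}.
\end{IEEEproof}

Since $d\le K$, the gap stays bounded as the RIS grows. Thus $\mathcal L$ accounts for the beamforming gain as well as the multiplexing gain. The order of the gap in \eqref{eq:gap} cannot be reduced. For $H=G=I_d$ and $F=0$, we have $C(P)=d\log(1+P/d)$. Taking $x_n=d^{-1/2}$ and a diagonal $\Omega$ gives $\mathcal L(P)\ge\frac d2\log(1+P/d)+\frac d2\log(1+3P/d)$, which exceeds $C(P)$ by $\frac d2\log3$ in the limit.

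The constant $c$ is not optimized. The outer maximization in \eqref{eq:L} is not convex, and no efficient algorithm for it is claimed.

\subsection{Capacity at High SNR}

For a fixed channel, the bounded term can be identified exactly.

\begin{theorem}\label{th:asym}
Let $\mathcal S=\{A(\theta)x:\|x\|\le1,\ \theta\in\R^N\}$. For all $H$, $G$ and $F$, we have $0<\mathcal H^{2d}(\mathcal S)<\infty$ and
\begin{equation}\label{eq:asym}
C(P)=d\log P+\log\frac{\Gamma(d+1)\,\mathcal H^{2d}(\mathcal S)}{(\pi d)^d}+o(1)\qquad(P\to\infty).
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:asym}.
\end{IEEEproof}

For example, if $M=1$, $F=0$ and $H=I_N$, then $\mathcal S$ is a cone over a torus. In this case $2d=N+1$ and $\mathcal H^{2d}(\mathcal S)=(2\pi)^N\|G\|\prod_n|g_n|/(N+1)$.

\section{Operating RIS at a Slower Rate than the Transmitter}\label{sec:block}

Suppose that the phases are held for $T$ symbols, so that $X\in\C^{M\times T}$ in \eqref{eq:model}. Let $d_T$ be the DoF per block. It is the same for a power constraint per block or per symbol. We write a direct path of rank $r\ge0$ as $F=F_1F_2$, with $F_1\in\C^{K\times r}$ and $F_2\in\C^{r\times M}$.

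\begin{theorem}\label{th:block}
Let $m=\min(M,N+r)$ and $k=\min(K,N+r)$. Let $N_0=N-1$ if $r=0$, and $N_0=N$ otherwise. For almost all $H,G,F_1,F_2$,
\begin{equation}\label{eq:block}
d_T=T\min(m,k)+\min\Big(\frac{N_0}2,\ \max(k-m,0)\min(T,m)\Big).
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix \ref{app:block}.
\end{IEEEproof}

For $T=1$, this recovers \eqref{eq:CY}. For $r=0$ and $T\le M$, it agrees with the value $\min(TM+\frac{N-1}2,TN,TK)$ stated in \cite[Theorem 6]{CY}. That value can be too large when $T>M$, because the noiseless output has rank at most $M$. For $M=1$, $K=T=2$ and $N=5$, it equals $4$. The noiseless output is then a $2\times2$ matrix of rank at most one, and the DoF is $3$.

\section{Conclusions}\label{sec:con}

This paper determines the DoF of modulating information in the phases of an RIS for every channel, for both joint transmission and multiple access. The capacity of joint transmission is within an absolute constant per DoF of the capacity of the best linearization, at every SNR. At high SNR it is given, up to a vanishing term, by the volume of the set of noiseless outputs. For a slower RIS, a closed formula for the DoF is obtained only for almost all channels.

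\appendices

\section{Rank of the Differential}\label{app:rank}

We use two classical results.

\begin{lemma}[Rado's theorem, defect form \cite{Rado,Perfect}]\label{lem:rado}
Let $\mathcal R$ be a subspace of a finite-dimensional vector space. Let $\Lambda_1,\dots,\Lambda_N$ be nonempty subsets of that space, with spans $E_1,\dots,E_N$. Then
\[
\max_{\ell_n\in\Lambda_n}\dim\big(\mathcal R+\spn\{\ell_1,\dots,\ell_N\}\big)=\min_{B\subseteq[N]}\Big\{\dim\Big(\mathcal R+\sum_{n\in B}E_n\Big)+N-|B|\Big\}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.3]{Lovasz}; see \cite[Theorems 5.2 and 7.1]{RW}}]\label{lem:lov}
Let $\{\mathcal G_i\}$ be finitely many nonzero spaces of linear functionals on a finite-dimensional real vector space. Let $v^\perp$ denote the functionals that vanish at $v$. For almost all $v$,
\[
\dim\sum_i(\mathcal G_i\cap v^\perp)=\min\sum_{\mathcal B}\Big(\dim\sum_{i\in\mathcal B}\mathcal G_i-1\Big),
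\]
where the minimum is over partitions of the index set into nonempty blocks $\mathcal B$.
\end{lemma}

\subsection{Evaluation of $D$}

We first maximize over the phases. Fix $x$ with $a_n=g_nx\ne0$ for all $n$. On the pairs $(w,\xi)\in\C^N\times\C^M$, define the real functionals
\[
\alpha_n=\Re(\bar a_ng_n\xi),\qquad \ell_n=\Re(\bar a_ne^{-j\theta_n}w_n)-\alpha_n .
\]
The equation $\ell_n=0$ says that $w_n=e^{j\theta_n}(g_n\xi+j\vartheta_na_n)$ for some real $\vartheta_n$. Hence the range of $J_{x,\theta}$ is the image of $\bigcap_n\ker\ell_n$ under $(w,\xi)\mapsto Hw+F\xi$.

For $S\subseteq[N]$, let $\mathcal R_S$ be spanned by the real and imaginary parts of the entries of $H_Sw_S+F\xi$. The $\ell_n$ are linearly independent, so
\[
\rank J_{x,\theta}=\dim\big(\mathcal R_{[N]}+\spn\{\ell_n\}\big)-N .
\]
As $\theta_n$ varies, $\ell_n$ spans $E_n=\spn\{\Re w_n,\Im w_n,\alpha_n\}$. For $B\subseteq[N]$ and $S=[N]\setminus B$, taking the quotient by the coordinates of $w_B$ gives
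\[
\dim\Big(\mathcal R_{[N]}+\sum_{n\in B}E_n\Big)=2|B|+\dim\big(\mathcal R_S+\spn\{\alpha_n:n\in B\}\big).
\]
Lemma \ref{lem:rado} therefore yields
\begin{equation}\label{eq:step1}
\max_\theta\rank J_{x,\theta}=\min_B\Big\{|B|+\dim\big(\mathcal R_S+\spn\{\alpha_n:n\in B\}\big)\Big\}.
\end{equation}

We next evaluate the last dimension for almost all $x$. Add a real coordinate $s$ to $(w_S,\xi)$. Put $\mathcal G_0=\mathcal R_S\oplus\R s$ and $\mathcal G_n=\spn\{\Re(g_n\xi),\Im(g_n\xi)\}$ for $n\in B$. Take $v=(w^0,jx,s^0)$ with $s^0\neq0$. Then $\mathcal G_n\cap v^\perp=\R\alpha_n$. Restriction to $\{s=0\}$ is injective on $v^\perp$, and it maps $\mathcal G_0\cap v^\perp$ onto $\mathcal R_S$. So the left side in Lemma \ref{lem:lov} is the dimension in \eqref{eq:step1}.

On the right side, the block $\{0\}\cup B_0$ that contains the index $0$ contributes $2r(S,B_0)$. Every other block $B_i$ contributes $2\rank G_{B_i}-1$. The left side of \eqref{eq:step1} equals $D$ for almost all $x$, because minors of $J_{x,\theta}$ are polynomials in $x$. Thus
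\[
D=\min\Big\{2r(S,B_0)+|B_0|+\sum_{i\ge1}\big(2\rank G_{B_i}+|B_i|-1\big)\Big\},
\]
which is twice the right side of \eqref{eq:dof}.

\subsection{Ranks of the Two Sets of Columns}

The first identity below is a known form of the rank formula for matrices generated by rank-one terms; compare \cite{Lovasz89}.

\begin{lemma}\label{lem:partial}
We have $\max_\theta\rank A(\theta)=\min_Sr(S,[N]\setminus S)$. The maximal real rank of the $\vartheta$-columns of $J_{x,\theta}$ is $\min_S(2\rank H_S+N-|S|)$.
\end{lemma}

\begin{IEEEproof}
For the first identity, work over $\C$. Let $\mathcal R$ be spanned by the entries of $Hw+F\xi$, and let $\ell_n=w_n-e^{j\theta_n}g_n\xi$. Then $\rank A(\theta)=\dim(\mathcal R+\spn\{\ell_n\})-N$ and $E_n=\spn\{w_n,g_n\xi\}$. Also, $\dim(\mathcal R+\sum_{n\in B}E_n)=|B|+r([N]\setminus B,B)$. Now apply Lemma \ref{lem:rado}. For the second identity, apply that lemma over $\R$ to the circles $\{e^{j\theta_n}h_n\}$, with $\mathcal R=0$.
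\end{IEEEproof}

\section{Entropy and Volume Under Polynomial Maps}\label{app:tools}

Comparison with the density $e^{-\pi\|y\|^2}$ gives, in any dimension and also conditionally,
\begin{equation}\label{eq:basic}
\hd(V)\le\pi\E\|V\|^2,\qquad I(V;Y)\ge\hd(V)-\hd(V-Y)\ge \hd(V)-\pi\E\|V-Y\|^2 .
\end{equation}
We also need two bounds on polynomials in one variable. If $\omega$ is real with density at most $1/2$, then $\E\log|\omega-\zeta|\ge-1$ for all $\zeta\in\C$. Factoring gives
\begin{equation}\label{eq:P1}
\E\log|\alpha_\ell\omega^\ell+\dots+\alpha_0|\ge\log|\alpha_\ell|-\ell .
\end{equation}
If $\phi$ is a uniform angle and $p(\phi)=\sum_{i=-\ell}^{\ell}\alpha_ie^{ji\phi}$, then Jensen's formula gives
\begin{equation}\label{eq:P2}
\E\log|p(\phi)|\ge\log|\alpha_{\pm\ell}|,\qquad \E\log|p(\phi)|\ge\log\max|p|-\ell\log4 .
\end{equation}

Call a map on $\R^{n_1}\times(\R/2\pi\mathbb Z)^{n_2}$ \emph{quadratic} if its entries are polynomials of degree at most two in the real variables and the cosines and sines of the angles.

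\begin{lemma}\label{lem:ent}
Let $U$ have $m$ independent entries, each standard Gaussian or a uniform angle. Let $\Phi$ be a quadratic map into $\R^m$ whose Jacobian determinant $p$ is not identically zero. Then
\[
\hd(\Phi(U))\ge\E\log|p(U)|-m\log4>-\infty .
\]
\end{lemma}

\begin{IEEEproof}
Applying \eqref{eq:P1} and \eqref{eq:P2} one variable at a time shows that $\E\log|p(U)|$ is finite. A preimage with $p\ne0$ is a nondegenerate solution of at most $2m$ equations of degree at most two, counting the equations $\cos^2+\sin^2=1$. By B\'ezout's theorem, a point has at most $4^m$ such preimages. The claim follows from $\hd(\Phi(U))=\hd(U)+\E\log|p(U)|-\Hd(U|\Phi(U))$ and $\hd(U)\ge0$.
\end{IEEEproof}

\begin{lemma}\label{lem:vol}
Let $\Phi(v,u)$ be a quadratic map into $\R^q$, with real variables $v$ and angles $u$, and $n\ge q$ variables in all. Suppose that every $q\times q$ minor of its Jacobian matrix $\Phi'$ has absolute value at most $\mu$ for $\|v\|\le2\rho$. Then
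\[
\vol\{\Phi(v,u):\|v\|\le\rho\}\le12^n(2\pi)^qe^{4\pi\rho^2}\mu .
\]
\end{lemma}

\begin{IEEEproof}
Let $\psi_c=-\|v\|^2+\langle c,(v,\cos u,\sin u)\rangle$ and
\[
\Lambda=\{(v,u,\lambda):\|v\|<2\rho,\ \nabla\psi_c=\Phi'^{\mathsf T}\lambda\}.
\]
At every point, the map $c\mapsto\nabla\psi_c$ is onto. By parametric transversality, for almost every $c$ these $n$ equations have full rank on $\Lambda$, so $\Lambda$ is a $q$-dimensional manifold. Fix such a $c$, small enough that $\psi_c$ is larger everywhere on $\|v\|\le\rho$ than anywhere on $\|v\|\ge2\rho$.

Let $y$ be a regular value of $\Phi$ that is attained with $\|v\|\le\rho$. The maximizer of $\psi_c$ on $\Phi^{-1}(y)$ has $\|v\|<2\rho$ and satisfies the Lagrange condition, so $y\in\Phi(\Lambda)$. Write $z=(v,u)$. By Sard's theorem and the area formula, the volume in question is at most
\[
\int_\Lambda|d\Phi_1\wedge\dots\wedge d\Phi_q|\le\mu\sum_{|\mathcal I|=q}\int_\Lambda|dz_{\mathcal I}|.
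\]
Fix a value of $z_{\mathcal I}$. The points of $\Lambda$ over it at which $dz_{\mathcal I}\neq0$ are nondegenerate solutions of a square polynomial system. The system has $n$ equations of degree at most three and at most $n$ circle equations, so there are at most $6^n$ such points. A ball of radius $2\rho$ has volume at most $e^{4\pi\rho^2}$ in any dimension. Hence $z_{\mathcal I}$ ranges over a set of volume at most $(2\pi)^qe^{4\pi\rho^2}$. There are at most $2^n$ sets $\mathcal I$.
\end{IEEEproof}

\section{Proof of Theorem \ref{th:gap}}\label{app:gap}

Absorb $\sqrt P$ into $H$ and $F$, and project the output onto the column space of $[H\ F]$. We may then assume that $P=1$ and $K=k=\rank[H\ F]$.

The $\vartheta$-columns of $J_{x,\theta}$ show that $\rank H\le D$. Each minor of $F$ is the average over $\theta$ of the corresponding minor of $A(\theta)$, so $2\rank F\le D$. Thus $k\le3D/2$, and it suffices to prove $|C-\mathcal L|=O(k)$. All implied constants in this appendix are absolute.

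Multiplying a signal by $\sqrt a\ge1$ raises the mutual information by at most $k\log a$, since $\hd(W+Z/\sqrt a)\le\hd(W+Z)$. In lower bounds, we may therefore exceed the power constraints by a constant factor.

\subsection{Strong and Weak Elements}

Let $\epsilon=1/100$.

\begin{lemma}\label{lem:saddle}
There are Hermitian matrices $Q\succ0$ and $\Sigma\succeq I_k$, with $\tr Q=2$, that have the following property. Put $\gamma_n=(g_nQg_n^*)^{1/2}$, and write $\gamma_n\Sigma^{-1/2}h_n=s_nu_n$ with $s_n>0$ and $\|u_n\|=1$. Put $w_n=\min(s_n,\epsilon)$ and $\beta_n(x)=|g_nx|/\gamma_n$. Then
\begin{equation}\label{eq:frame}
\Sigma^{-1}+\sum_nw_nu_nu_n^*=I_k,\qquad \sum_nw_n\beta_n(x)^2\le k\|x\|^2\quad\text{for all }x.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\chi(y)=\int_y^\infty\min(e^{-t},\epsilon)\,dt$. Let $Q=Q_0+I_M/M$, where $Q_0\succeq0$ has trace one. For $y\in\R^N$, define
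\[
\Sigma=I_k+\sum_ne^{y_n}(g_nQg_n^*)h_nh_n^*,\qquad \mathcal F(Q_0,y)=\log\det\Sigma+\sum_n\chi(y_n).
\]
This function is concave in $Q_0$. It is convex in $y$, because $\chi$ is convex and $\det\Sigma$ is a nonnegative combination of exponentials by the Cauchy--Binet formula. It tends to infinity with $\|y\|$, uniformly in $Q_0$. Hence it has a saddle point, maximal in $Q_0$ and minimal in $y$.

Stationarity in $y_n$ reads $e^{y_n}s_n^2=\min(e^{-y_n},\epsilon)$. If $e^{-y_n}\le\epsilon$, then both sides equal $s_n$. Otherwise both equal $\epsilon$, and $s_n>\epsilon$. So $e^{y_n}s_n^2=w_n$ in either case, and the definition of $\Sigma$ gives the first claim. Taking traces gives $\sum_nw_n\le k$.

The gradient in $Q_0$ is $W=\sum_nw_ng_n^*g_n/\gamma_n^2$. Optimality of $Q_0$ gives $\lambda_{\max}(W)=\tr(WQ_0)\le\tr(WQ)=\sum_nw_n\le k$. This is the second claim.
\end{IEEEproof}

The first identity in \eqref{eq:frame} also gives, for all complex $\zeta_n$,
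\begin{equation}\label{eq:bessel}
\Big\|\sum_nw_n\zeta_nu_n\Big\|^2\le\sum_nw_n|\zeta_n|^2 .
\end{equation}
Call the elements of $B=\{n:s_n>\epsilon\}$ \emph{strong}. Then $|B|\le100k$, and $w_n=s_n$ for $n\notin B$. Define
\[
\tilde f(x,\theta)=\Sigma^{-1/2}\Big(F+\sum_{n\in B}e^{j\theta_n}h_ng_n\Big)x .
\]
By \eqref{eq:frame} and \eqref{eq:bessel},
\begin{equation}\label{eq:weak}
\|\Sigma^{-1/2}A(\theta)x-\tilde f(x,\theta)\|^2\le k\|x\|^2 .
\end{equation}

The map $\tilde f$ depends on $x$ only through its projection onto $(\ker F\cap\ker G_B)^\perp$. Choose a real orthonormal basis $\{e_i\}$ of this space, which has at most $202k$ vectors. Write $x(v)=k^{-1/2}\sum_iv_ie_i$. Let $\tilde J$ be the real Jacobian matrix of $\tilde f$ in the directions $e_i/\sqrt k$ and $\theta_n$, $n\in B$. It has $2k$ rows and $O(k)$ columns, and hence $e^{O(k)}$ minors. Each minor has two properties.
\begin{itemize}
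\item It is a homogeneous real polynomial in $x$ of degree at most $2k$. The degree is the number of its $\theta$-columns.
\item It has degree at most two in each pair $(\cos\theta_n,\sin\theta_n)$. Indeed, $\theta_n$ enters $\tilde J$ only through a term with values in the fixed real plane $\C u_n$.
\end{itemize}
Let $\mu\ge1$ be the largest absolute value of a minor of any order, over $\|x\|\le1$ and all $\theta$. The empty minor counts as $1$. We show that both $C$ and $\mathcal L$ are within $O(k)$ of
\[
C_0=\log\det\Sigma+\log\mu .
\]
Throughout, $Y'=\Sigma^{-1/2}Y$, so that $\hd(Y)=\log\det\Sigma+\hd(Y')$.

\subsection{Upper Bounds}

\emph{The RIS channel.} Take any admissible input. Let $V\in\mathbb Z^{2k}$ be the entrywise integer part of $\tilde f(X,\theta)$. By \eqref{eq:weak}, $\E\|Y'-V\|^2=O(k)$. Hence \eqref{eq:basic} gives $\hd(Y')\le\Hd(V)+O(k)$. Consider the quadratic map
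\[
\Phi(v,\theta_B,u)=\tilde f(x(v),\theta)+(\cos u_1,\dots,\cos u_{2k}),
\]
and let $\mathcal T$ be the image of $\{\|v\|\le\sqrt k\}$. For $\|v\|\le2\sqrt k$, every maximal minor of $\Phi'$ is at most $4^k\mu$ in absolute value. Lemma \ref{lem:vol} gives $\vol\mathcal T\le e^{O(k)}\mu$.

Let $L=\lfloor\|X\|\rfloor+1$. The unit cube $V+[0,1)^{2k}$ lies in the dilate $L\mathcal T$. So, given $L$, the vector $V$ takes at most $L^{2k}\vol\mathcal T$ values. Since $\E L\le2$,
\[
\Hd(V)\le\Hd(L)+2k\,\E\log L+\log\vol\mathcal T\le\log\mu+O(k).
\]
Thus $C\le C_0+O(k)$.

\emph{The linearized channel.} Fix $\|x\|\le1$, $\theta$ and an admissible input $(\xi,\vartheta)$. Then $Y'=\tilde JU+R$. Here $U$ lists the coordinates of $(\xi,\vartheta_B)$ in the directions used for $\tilde J$, and
\[
R=\Sigma^{-1/2}Z+\sum_{n\notin B}w_ne^{j\theta_n}\frac{g_n\xi+j\vartheta_ng_nx}{\gamma_n}\,u_n .
\]
We have $\E\|U\|^2\le k+|B|$. By \eqref{eq:frame} and \eqref{eq:bessel}, $\E\|R\|^2=O(k)$. The matrix $(I+\tilde J\tilde J^{\mathsf T})^{-1/2}[\tilde J\ I]$ is a contraction, so \eqref{eq:basic} gives
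\[
\hd(Y')\le\tfrac12\log\det(I+\tilde J\tilde J^{\mathsf T})+O(k).
\]
The determinant is the sum of the squares of all minors of $\tilde J$. Thus $\mathcal L\le C_0+O(k)$.

\subsection{A Determinant Bound}

\begin{lemma}\label{lem:det}
Fix $z_n\in\C$, $\kappa_n>0$, and multiples $\hat u_n$ of $u_n$ with $\|\hat u_n\|=1$. Let $\phi_n$ be independent uniform angles, and let $b_n=(e^{j\phi_n}+z_n)\hat u_n$. Then, with the determinant taken on $\R^{2k}$,
\[
\E\log\det\Big(\Sigma^{-1}+\sum_nw_n\kappa_nb_nb_n^{\mathsf T}\Big)\ge-k\log36-3\sum_nw_n\log^+\frac1{\kappa_n}.
\]
\end{lemma}

\begin{IEEEproof}
Write $\Sigma^{-1}$ as a sum of further terms $w_n\hat u_n\hat u_n^*$ with $\|\hat u_n\|=1$ and $w_n\le\epsilon$. Give these new indices independent uniform angles, $z_n=0$ and $\kappa_n=1$. For them $b_nb_n^{\mathsf T}\preceq\hat u_n\hat u_n^*$. It therefore suffices to bound the determinant of $\sum w_n\kappa_nb_nb_n^{\mathsf T}$ over the enlarged index set, for which $\sum w_n\hat u_n\hat u_n^*=I_k$.

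By \cite[Corollary 1.5]{MSS}, a decomposition of the identity into positive rank-one terms of norm at most $\epsilon$ can be split into two parts, each with a sum of norm at most $(1/\sqrt2+\sqrt\epsilon)^2$. This number is less than $2/3$. The two sums $W_1,W_2$ therefore satisfy $W_i\succeq I_k/3$.

Independently for $i=1,2$, draw a $k$-element subset $S_i$ of part $i$ with probability
\[
\pi_i(S_i)=\frac{|\det(\hat u_n)_{n\in S_i}|^2\prod_{n\in S_i}w_n}{\det W_i}.
\]
An index $n$ of part $i$ is drawn with probability $w_n\hat u_n^*W_i^{-1}\hat u_n\le3w_n$. Let $S=S_1\cup S_2$. The Cauchy--Binet formula and concavity of the logarithm give
\[
\log\det\sum_nw_n\kappa_nb_nb_n^{\mathsf T}\ge\E_S\log\frac{\big(\det_{\R}(b_n)_{n\in S}\big)^2\prod_{n\in S}w_n\kappa_n}{\pi_1(S_1)\pi_2(S_2)} .
\]
In absolute value, $\det_\R(b_n)_{n\in S}$ is $2^{-k}$ times the complex determinant with columns $(b_n,\bar b_n)$. The latter has degree at most one in each $e^{\pm j\phi_n}$. Its coefficient of $\prod_{S_1}e^{j\phi_n}\prod_{S_2}e^{-j\phi_n}$ has modulus $|\det(\hat u_n)_{S_1}|\,|\det(\hat u_n)_{S_2}|$. Apply the first bound of \eqref{eq:P2} to each angle in turn. The expectation over the angles is then at least
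\[
\log(4^{-k}\det W_1\det W_2)+\sum_n\Pr(n\in S)\log\kappa_n,
\]
which proves the lemma.
\end{IEEEproof}

\subsection{Lower Bounds}

Let the minor $p$, with rows $\mathcal O$ and columns $\mathcal I$, attain $\mu$ at a point whose first argument is $x_*$, with $\|x_*\|\le1$. Take the following independent variables: $X_1\sim\mathcal{CN}(0,Q)$, a standard real Gaussian vector $v$, a variable $\omega$ uniform on $[-1,1]$, uniform angles $\phi_1,\dots,\phi_N$, and $\lambda\sim\mathcal{CN}(0,I_k)$. Put
\[
X=X_1+x(v)+\omega x_* .
\]
Then $\E\|X\|^2=O(1)$. If $p$ has degree $\ell$ in $x$, the coefficient of $\omega^\ell$ in $p(X,\phi)$ is $p(x_*,\phi)$. Apply \eqref{eq:P1} to $\omega$, and then the second bound of \eqref{eq:P2} to each strong angle. This gives
\begin{equation}\label{eq:minor}
\E\log|p(X,\phi)|\ge\log\mu-O(k).
\end{equation}
Write $\beta_n=\beta_n(X)$. Since $g_nX_1/\gamma_n\sim\mathcal{CN}(0,1)$, we have $\Pr(\beta_n<t)\le t^2$, and so $\E\log^+(1/\beta_n)\le1/2$. Finally, put
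\[
a_n=\Sigma^{-1/2}h_ng_nX=s_n\beta_n\hat u_n,
\]
which defines a unit multiple $\hat u_n$ of $u_n$ almost surely.

\emph{The RIS channel.} Transmit $X$ and the phases
\begin{equation}\label{eq:scheme}
e^{j\theta_n}=\frac{e^{j\phi_n}+z_n}{|e^{j\phi_n}+z_n|},\qquad z_n=\frac{w_n}{s_n}\,\hat u_n^*\lambda .
\end{equation}
With $\Xi=(X_1,v,\omega,\phi)$, the mutual information is $I(\Xi;Y)+I(\lambda;Y|\Xi)$.

Consider the first term. We have $|e^{j\theta_n}-e^{j\phi_n}|\le2|z_n|$, and therefore
\[
Y'-\tilde f(X,\phi)=\Sigma^{-1/2}Z+\sum_nw_n\zeta_nu_n,
\]
with $|\zeta_n|\le2\beta_n|u_n^*\lambda|$ for $n\in B$ and $|\zeta_n|=\beta_n$ otherwise. By \eqref{eq:frame} and \eqref{eq:bessel}, this difference has second moment $O(k)$. Condition on all entries of $\Xi$ except those of $(v,\phi_B)$ that lie in $\mathcal I$, and keep only the outputs in $\mathcal O$. Then \eqref{eq:basic}, Lemma \ref{lem:ent} and \eqref{eq:minor} give
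\begin{equation}\label{eq:layer1}
I(\Xi;Y)\ge\log\mu-O(k).
\end{equation}

For the second term, let $V=A(\theta)X+\Sigma^{-1/2}\lambda$. Given $\Xi$, this is a function of $\lambda$, and $\E\|V-Y\|^2\le2k$. So \eqref{eq:basic} gives $I(\lambda;Y|\Xi)\ge\hd(V|\Xi)-O(k)$. The choice \eqref{eq:scheme} makes
\[
\Sigma^{-1/2}(V-FX)=\Sigma^{-1}\lambda+\sum_ne^{j\theta_n}a_n=\nabla_\lambda\Psi,
\qquad
\Psi=\frac12\lambda^*\Sigma^{-1}\lambda+\sum_n\frac{s_n^2\beta_n}{w_n}\,|e^{j\phi_n}+z_n| .
\]
The function $\Psi$ is strictly convex in $\lambda$, and smooth outside a closed null set. Its gradient is therefore injective, and
\[
\hd(V|\Xi)=\log\det\Sigma+\hd(\lambda)+\E\log\det\nabla^2\Psi .
\]
With $b_n=(e^{j\phi_n}+z_n)j\hat u_n$, the Hessian is
\[
\nabla^2\Psi=\Sigma^{-1}+\sum_n\frac{w_n\beta_n}{|e^{j\phi_n}+z_n|^3}\,b_nb_n^{\mathsf T}.
\]
Apply Lemma \ref{lem:det} conditionally on $(X,\lambda)$, with $\kappa_n=\beta_n/(1+|z_n|)^3$. Since $\E\log^+(1/\kappa_n)\le\frac12+3\E|z_n|=O(1)$ and $\sum_nw_n\le k$, we get $\E\log\det\nabla^2\Psi\ge-O(k)$. Thus $I(\lambda;Y|\Xi)\ge\log\det\Sigma-O(k)$. Together with \eqref{eq:layer1}, this proves $C\ge C_0-O(k)$.

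\emph{The linearized channel.} Linearize at the random point $(X,\phi)$, and let $b_n=je^{j\phi_n}\hat u_n$. Let $U$ be an independent standard Gaussian vector indexed by the columns of $\tilde J$. It defines $\xi$ and the strong entries of $\vartheta$, and the other entries are set to zero. Now add $(w_n/s_n)\langle b_n,\lambda\rangle$ to every $\vartheta_n$. The resulting input meets the constraints up to a constant factor, and
\[
Y'=\tilde JU+R+\sum_nw_n\beta_nb_nb_n^{\mathsf T}\lambda+\Sigma^{-1/2}Z .
\]
Here $R$ is a function of $(\xi,\phi)$, with $\|R\|^2\le k\|\xi\|^2$ by \eqref{eq:weak}. The last three terms have second moment $O(k)$. Conditioning on $U_{\mathcal I^c}$ and using \eqref{eq:basic} and \eqref{eq:minor} gives
\[
I(U;Y|X,\phi)\ge\E\log|p(X,\phi)|-O(k)\ge\log\mu-O(k).
\]
Next apply \eqref{eq:basic} to $V=Y-Z+\Sigma^{-1/2}\lambda$, and use Lemma \ref{lem:det} with $z_n=0$ and $\kappa_n=\beta_n$:
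\[
I(\lambda;Y|U,X,\phi)\ge\log\det\Sigma+\E\log\det\Big(\Sigma^{-1}+\sum_nw_n\beta_nb_nb_n^{\mathsf T}\Big)-O(k)\ge\log\det\Sigma-O(k).
\]
For each value of $(X,\phi)$, the total mutual information is at most $\mathcal L+2k\log^+\|X\|+O(k)$, by rescaling. Averaging gives $\mathcal L\ge C_0-O(k)$.

The four bounds show that $|C-\mathcal L|=O(k)$. It follows that $d=D/2$ and $k\le3d$, which proves Theorem \ref{th:gap}.

\section{Proof of Theorem \ref{th:asym}}\label{app:asym}

The argument applies without change to $X\in\C^{M\times T}$ with $\E\|X\|_{\mathrm F}^2\le1$. In this appendix, $D=2d$ denotes the maximal rank of the differential of $(X,\theta)\mapsto A(\theta)X$, and $q=2KT$.

The set $\mathcal S\subset\R^q$ is compact, star-shaped and semialgebraic of dimension $D$. Hence $0<\mathcal H^D(\mathcal S)<\infty$. On the cone $\mathcal C$ generated by $\mathcal S$, let $\varrho(w)=\min\{t\ge0:w\in t\mathcal S\}$. With $\sigma=P^{-1/2}$, the channel is equivalent to $Y=W+\sigma Z$, with $W\in\mathcal C$ and $\E\varrho(W)^2\le1$. Since $\mathcal H^D\{\varrho\le t\}=t^D\mathcal H^D(\mathcal S)$,
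\begin{equation}\label{eq:Z}
\mathcal Z:=\int_{\mathcal C}e^{-d\varrho^2}\,d\mathcal H^D=\int_{\mathcal C}\varrho^2e^{-d\varrho^2}\,d\mathcal H^D=\Gamma(d+1)\,d^{-d}\,\mathcal H^D(\mathcal S).
\end{equation}
Put $\kappa=d\log(P/(\pi e))$, which is minus the entropy of $D$ real coordinates of $\sigma Z$. We must show that $C(P)=\kappa+d+\log\mathcal Z+o(1)$.

\subsection{Decomposition into Patches}

Fix a positive integer $R$ and $\eta>0$. Partition $R\mathcal S$ into finitely many semialgebraic $C^1$ manifolds, on each of which $\varrho$ is continuous \cite{BCR}. In those of dimension $D$, take compact semialgebraic subsets of nearly full measure, and intersect them with the slightly shrunken cubes of a fine generic grid. This gives finitely many disjoint compact semialgebraic patches $\mathcal P_i$ with the following properties.
\begin{itemize}
\item $\mathcal P_i$ is the graph of an $\eta$-Lipschitz map $\varphi_i$ over a compact subset $E_i$ of a $D$-plane, with volume $|E_i|>0$.
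\item On $\mathcal P_i$, $\varrho$ exceeds its minimum $\varrho_i$ by at most $\eta$.
\item The remainder $\mathcal P_0=R\mathcal S\setminus\bigcup_{i\ge1}\mathcal P_i$ has $\mathcal H^D$-measure at most $\eta$.
\end{itemize}
We have $|E_i|\le\mathcal H^D(\mathcal P_i)\le(1+\eta^2)^d|E_i|$. So, as $\eta\to0$ and then $R\to\infty$, the sums over patches converge to the integrals in \eqref{eq:Z}. In particular, $\mathcal Z'=\sum_{i\ge1}|E_i|e^{-d\varrho_i^2}$ tends to $\mathcal Z$.

\subsection{Achievability}

Choose patch $i$ with probability $\pi_i=|E_i|e^{-d\varrho_i^2}/\mathcal Z'$, and choose the point above a uniform point of $E_i$. The patches are at positive distance from each other, so the index is decoded with vanishing error as $\sigma\to0$. Given the index, projection onto the plane of $E_i$ yields at least $\log|E_i|+\kappa$ nats. Hence
\[
I(W;Y)\ge\Hd(\pi)+\sum_i\pi_i\log|E_i|+\kappa-o(1)=\kappa+\log\mathcal Z'+d\sum_i\pi_i\varrho_i^2-o(1).
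\]
By \eqref{eq:Z}, both $\sum_i\pi_i\varrho_i^2$ and $\E\varrho(W)^2$ tend to one as $\eta\to0$ and $R\to\infty$. Rescaling to meet the power constraint therefore has a vanishing cost.

\subsection{Converse}

Partition $\mathcal C$ into the patches, the remainder $\mathcal P_0$, and the shells $\{L-1<\varrho\le L\}$ for integers $L>R$. We bound the mutual information of an input supported on one piece.

On a patch, split $Y=(Y_1,Y_2)$ and $Z=(Z_1,Z_2)$ into components along the plane and orthogonal to it. Outside an event of exponentially small probability, $Y_1$ lies within $\sqrt\sigma$ of $E_i$. Using \eqref{eq:basic} on that event, we get $\hd(Y_1)\le\log|E_i|+o(1)$, uniformly in the input. Extend $\varphi_i$ to an $\eta$-Lipschitz map on the whole plane by Kirszbraun's theorem. Since $Z_2$ is independent of $(W,Z_1)$,
\[
\E\|Y_2-\varphi_i(Y_1)\|^2\le\tfrac12\sigma^2(q-D+\eta^2D).
\]
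The Gaussian maximum-entropy bound gives $\hd(Y_2|Y_1)\le\hd(\sigma Z_2)+d\eta^2$.

For the other pieces, we use a covering bound \cite[Chapters 3 and 5]{YC}. For $\sigma\le1$, a bounded semialgebraic set $\mathcal A\subset\R^q$ of dimension at most $D$ is covered by $c_q\mathcal H^D(\mathcal A)\sigma^{-D}+O(\sigma^{1-D})$ balls of radius $\sigma$. An input supported on $\nu$ such balls carries at most $\log\nu+O(q)$ nats. Apply this to $\mathcal P_0$, and to $\mathcal S$ at radius $\sigma/L$.

For all small $\sigma$, an input supported on piece $i$ thus has $I(W;Y)\le\kappa+\log\nu_i$. Here $\nu_i=e^{\eta+d\eta^2}|E_i|$ for a patch, $\nu_0=c_1\eta$ for the remainder, and $\nu_i=c_2L^D$ for shell $L$. The constants $c_1,c_2$ do not depend on $R$ or $\eta$.

Now let an admissible input give probability $\pi_i$ to piece $i$, and let $\varrho_i$ be the infimum of $\varrho$ on that piece. Then $\sum_i\pi_i\varrho_i^2\le1$, and Gibbs' inequality gives
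\[
I(W;Y)\le\kappa+\Hd(\pi)+\sum_i\pi_i\log\nu_i\le\kappa+d+\log\sum_i\nu_ie^{-d\varrho_i^2}.
\]
The last sum tends to $\mathcal Z$ as $\eta\to0$ and then $R\to\infty$. This completes the proof.

\section{Proof of Theorem \ref{th:block}}\label{app:block}

By Appendix \ref{app:asym}, $2d_T$ is the maximal rank of the differential of $(X,\theta)\mapsto A(\theta)X$. As in \cite{CY}, regard the direct path as $r$ additional elements with phase zero. Put $N'=N+r$ and $H'=[H\ F_1]$, and let $G'$ be $G$ stacked on $F_2$. For almost all channels, $H'$, $G'$ and $H'G'$ have full rank. After changes of basis, we may take $H'$ to be $k\times N'$ and $G'$ to be $N'\times m$. If $k\le m$, then $A(0)$ is onto and $d_T=Tk$.

Suppose that $k>m$, and put $p=k-m$ and $\tau=\min(T,m)$. The maximal rank is attained at a point where $\rank A(\theta)=m$ and $\rank X=\tau$. After column operations, only $\tau$ columns of $X$ are nonzero, and we discard the others in forming $g'_nX$ below. Let $\Pi$ be a $p\times k$ matrix whose kernel is the column space of $A(\theta)$. Put $v_n=e^{j\theta_n}\Pi h'_n\in\C^p$ and $a_n=g'_nX\in\C^{1\times\tau}$. Varying $X$ contributes $2Tm$ real dimensions. Applying $\Pi$ to the phase derivatives shows that the rank is
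\begin{equation}\label{eq:blockrank}
2Tm+\dim_\R\spn_\R\{v_na_n:n\le N\},\qquad\text{where}\quad\sum_{n\le N'}v_na_n=\Pi A(\theta)X=0 .
\end{equation}
The span has dimension at most $\min(N_0,2p\tau)$, which is the upper bound in \eqref{eq:block}.

For the lower bound, it suffices to find one channel that attains this value, since the minors of the differential are real polynomials in $(H',G')$. For each $N'\ge p+\tau$, we construct pairs $(v_n,a_n)$, $n\le N'$, with three properties:
\begin{enumerate}
\item the $v_n$ span $\C^p$, and the $a_n$ span $\C^{1\times\tau}$;
\item $\sum_nv_na_n=0$;
\item the real span $\mathcal W$ of the $v_na_n$ has dimension $\min(N'-1,2p\tau)$.
\end{enumerate}
For $N'=p+\tau$, take the pairs $(e_i,\mathbf 1^{\mathsf T})$ for $i\le p$ and $(-\mathbf 1,e_l^{\mathsf T})$ for $l\le\tau$, where $e_i$ are standard basis vectors and $\mathbf 1$ is the all-one vector. To increase $N'$ by one, append a zero pair if $\mathcal W=\C^{p\times\tau}$. Otherwise, property 1) gives an index $n$ and a row $a$ with $v_na\notin\mathcal W$. Replace $(v_n,a_n)$ by $(v_n,a)$ and $(v_n,a_n-a)$. This preserves 1) and 2), and raises $\dim\mathcal W$ by one.

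In our case $N'\ge k\ge p+\tau$, so such pairs exist. Order them so that the first $N$ products span a space of dimension $\min(N,N'-1,2p\tau)=\min(N_0,2p\tau)$. Let $\mathsf V$ have columns $v_n$, and let $\mathsf A$ have rows $a_n$. Since $\mathsf{VA}=0$ and $\tau\le m\le N'-p$, there is an $N'\times m$ matrix $G'$ of rank $m$ whose column space contains that of $\mathsf A$ and lies in $\ker\mathsf V$. Let $H'$ be $\mathsf V$ stacked on a left inverse of $G'$. At $\theta=0$, take $\Pi=[I_p\ 0]$ and $X$ with $G'X=[\mathsf A\ 0]$. Then \eqref{eq:blockrank} equals $2Tm+\min(N_0,2p\tau)$. Padding $H'$ and $G'$ with zeros restores their original sizes and completes the proof.

\end{document}
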